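\documentclass[journal,onecolumn,11pt]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}[lem]{Theorem}
\newtheorem{prop}[lem]{Proposition}
\newtheorem{cor}[lem]{Corollary}
\newtheorem{rmk}[lem]{Remark}
\newcommand{\F}{\mathbb F}
\newcommand{\Tr}{{\rm Tr}}
\newcommand{\cL}{\mathcal L}

\begin{document}
\title{Classifying APN functions built from relative trace functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bf Abstract:} Let $q=2^m$ with $m$ odd, and $\Tr(x)=x+x^q$. In 2021, Zheng, Kan, Li, Peng and Tang gave sufficient conditions for $a\Tr(bx^3)+a^q\Tr(G(x))$ to be almost perfect nonlinear (APN) over $\F_{q^2}$, where $G$ is a Gold monomial or one of two binomials. We prove a necessary and sufficient condition. It holds for every $b\ne0$ and every $G$, with any number of terms, formed from the monomials $x^{2^i+2^j}$ and $x^{2^i+2^jq}$ with $i\le j\le(3m-43)/13$. Exactly five types of APN functions occur, and only the Gold function occurs when $b$ is a cube. The bound on $j$ has the right order of magnitude. As a consequence, the first open problem of Zheng et al.\ has a negative answer.

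\section{Introduction}

A function $F$ over $\F_{2^n}$ is \emph{almost perfect nonlinear} (APN) if $F(x+y)+F(x)=c$ has at most two solutions $x$ whenever $y\neq0$. These functions resist differential attacks as well as possible, and few infinite families of them are known. Let $q=2^m$ with $m$ odd, and $\Tr(x)=x+x^q$. Zheng, Kan, Li, Peng and Tang \cite{Z} studied the functions
\begin{equation}\label{F}
F(x)=a\Tr(bx^3)+a^q\Tr(G(x)),\qquad a\in\F_{q^2}\setminus\F_q,\quad b\in\F_{q^2}^*.
\end{equation}
Their main result \cite[Theorem 3.3]{Z} lists conditions i)--vii) under which $F$ is APN for $G=cx^{2^s+1}$, and \cite[Corollary 1]{Z} adds two binomials $G$. All these conditions are only shown to be sufficient.

Later work has mostly concerned constructions and equivalence. For monomial $G$, the function $F$ is biprojective in the sense of G\"olo\u{g}lu \cite{Gbi}, and the known biprojective families are compared in \cite{GK,Cal}. Converse results are available when both components have the same Gold degree \cite{LLHQ,Gqq}. Allowing several degrees in $G$ can make a real difference: with $x^{q+1}$ as first component, it has recently produced new APN families \cite{Z2}. We determine what it produces for the first component $\Tr(bx^3)$.

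\begin{thm}\label{main}
Let $m$ be odd and $13L+43\le3m$. Let $F$ be given by \eqref{F} with
\begin{equation}\label{G}
G(x)=\sum_{0\le i\le j\le L}\big(c_{ij}x^{2^i+2^j}+d_{ij}x^{2^i+2^jq}\big),\qquad c_{ij},d_{ij}\in\F_{q^2}.
\end{equation}
Then $F$ is APN if and only if
\[
\Tr(G(x))=M(h(x))+M_1(\Tr(bx^3))+M_2(x),
\]
where $h$ is in Table \ref{tab}, $M$ is an additive permutation of $\F_q$, and $M_1:\F_q\to\F_q$, $M_2:\F_{q^2}\to\F_q$ are additive.
\end{thm}

\begin{table}[h]
\centering
\caption{The possible second components}\label{tab}
\begin{tabular}{|c|l|l|l|}
\hline
Type&$h(x)$&Conditions&Source\\\hline
A&$\Tr(cx^3)$&$c\notin b\F_q$&\cite{Gold}; \cite[vii)]{Z}\\\hline
B&$x^{q+1}$&$b$ not a cube&\cite{BBMM}; \cite[v)]{Z}\\\hline
C&$\Tr(bx^{q+4})$&$b$ not a cube&\cite{BHK}; \cite[i), vi)]{Z}\\\hline
D&$\Tr(b^3x^9)$&$b$ not a cube&\cite[iii)]{Z}\\\hline
E&$\Tr(\lambda x)^4\,\Tr(b\lambda^{2q}x)$&$b$ not a cube, $\lambda\ne0$&\cite{Tan}\\\hline
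\end{tabular}
\end{table}

The functions in the table are known; the new assertion is that there are no others. We do not treat $G$ with unrestricted $L$, and the list is no longer complete at $L=(m-1)/2$ (Remark \ref{sharp}).

Passing from the APN property to the components of a variety is a standard step \cite{AMR,HM}. The Galois action on the kernel of a derivative, and the orbit-size argument of Lemma \ref{big}, are also used in the classification of quadratic exceptional APN polynomials \cite{Exc}. That classification does not cover \eqref{F}, whose degree exceeds $q$. Writing the components as determinants, as in \eqref{br}, is also done in \cite{Cal}.

Section II collects the tools. Theorem \ref{main} and its consequences are proved in Section III, and Section IV concludes. Two technical cases are treated in the Appendix.

\section{Preliminaries}

\subsection{Forms and terms}

Put $k=\F_q$ and let $\Omega$ be its algebraic closure. We regard $V=\F_{q^2}$ as an affine plane over $k$. \emph{Rational} means defined over $k$, and zeros of binary forms are taken in $\mathbb P^1(\Omega)$. Since $m$ is odd,
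\begin{equation}\label{gcd}
\gcd(2^i,q-1)=\gcd(2^i+2^j,q-1)=1\quad\text{for all }i,j\geq0.
\end{equation}

Multiplying $b$ by an element of $k^*$, we assume $b^{q+1}=1$. Fix $b_0\in\Omega$ with $b_0^3=b$, and use the coordinates $u=b_0x$, $v=b_0^{-1}x^q$ over $\Omega$. The coordinates of $y$ are $u',v'$. The following objects are rational:
\[
f=\Tr(bx^3)=u^3+v^3,\quad N=x^{q+1}=uv,\quad [x,y]=uv'+u'v,\quad Tx=b^qx^{2q}=(v^2,u^2).
\]
The map $T$ is bijective, $[Tx,Ty]=[x,y]^2$, and
\begin{equation}\label{br}
[x,Tx]=f,\qquad[x,T^2x]=fN=\Tr(bx^{q+4}),\qquad[x,T^3x]=\Tr(b^3x^9).
\end{equation}
The form $N$ is irreducible over $k$. So is $f$ if $b$ is not a cube; otherwise $f$ has three rational zeros.

Write $B_h(x,y)=h(x+y)+h(x)+h(y)$ and $g=\Tr(G)$. Then $F$ is APN if and only if every rational solution of $B_f=B_g=0$ lies in one of the \emph{trivial} planes $x=0$, $y=0$, $x=y$ \cite[Lemma 2.1]{Z}.

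Type E is $h=X^4Y$, where $X=[e,x]$, $Y=[Te,x]$ and $e=\lambda^q$. If $f(e)\ne0$, then $X,Y$ are coordinates, and $f=f(X,Y)$ has no term $XY^2$ because $[Te,Te]=0$. For $x\ne0$, the equation $B_h=0$ says that $y=(\sigma X,\sigma^4Y)$ for some $\sigma$, and then
\begin{equation}\label{tan}
B_f(x,y)=w\,f(X,wY),\qquad w=\sigma^2+\sigma .
\end{equation}

A \emph{form of level $0$} is a nonzero rational multiple of $N$. For $l\geq1$, a \emph{form of level $l$} is a rational form $u^\tau\ell_1+v^\tau\ell_2$ that is not a scalar multiple of $f$, where $\ell_1,\ell_2$ are linear. We always write $\tau=2^l$.

After removing summands $M_1(f)+M_2$, the polynomial $g$ is a sum of \emph{terms} $h^s$, where $h$ is such a form and the \emph{scale} $s$ is a power of $2$. The degree of a term is $r+s$ with $r=s\tau$. Distinct terms have distinct degrees, and the one of least degree is the \emph{first term}. If there is no term, then $F$ is not APN. Otherwise we extract a $2$-power root of $g$ so that the least scale is $1$.

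If $f(x)\ne0$, write $y=\alpha x+\beta Tx$. By \eqref{br}, the equation $B_f=0$ becomes
\begin{equation}\label{AS}
\alpha^2+\alpha=N(x)\beta^2 .
\end{equation}

\begin{lem}\label{form}
Under \eqref{AS}, $B_h(x,y)$ is an additive polynomial $\cL_h(x;\beta)=\gamma\beta+\cdots$. If $h=cN$, then $\cL_h=cf\beta$. If $h$ has level $l\ge1$, then
\[
\cL_h=\gamma\beta+h\sum_{j=1}^{l-1}N^{2^{j-1}}\beta^{2^j}+f^{\tau/2}H\beta^\tau,\qquad H=v^{\tau/2}\ell_1+u^{\tau/2}\ell_2,\quad\gamma=H\circ T=\Gamma^2 .
\]
Here $H,\Gamma$ are nonzero rational forms of degree $\tau/2+1$, and each determines $h$ up to adding a scalar multiple of $f$. For $l\ge2$, either $\ell_1,\ell_2$ are independent and $H,\Gamma$ have simple zeros, or $h=X^\tau Y$ and $\gamma=X^\tau\cdot(Y\circ T)$ with rational linear forms $X,Y$.
\end{lem}
\begin{proof}
Put $A(x,y)=u^\tau\ell_1(y)+v^\tau\ell_2(y)$. Then
\[
B_h=h\cdot(\alpha+\alpha^\tau)+A(x,Tx)\beta+A(Tx,x)\beta^\tau .
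\]
Use $\alpha+\alpha^\tau=\sum_{j=1}^lN^{2^{j-1}}\beta^{2^j}$ and $hN^{\tau/2}+A(Tx,x)=f^{\tau/2}H$. The linear map $h\mapsto H$ is injective for $l\geq2$, and has kernel $\Omega f$ for $l=1$. For $l\ge2$ we have $dH=v^{\tau/2}d\ell_1+u^{\tau/2}d\ell_2$, which gives the last statement.
\end{proof}

In particular, for $l\ge1$ every zero of $\gamma$ has order $2$, $\tau$ or $\tau+2$. We call $h$ \emph{pure at $e$} if $\gamma$ is proportional to $[e,x]^{\tau+2}$. For $l\ge2$ this means that $h$ is proportional to $[e,x]^\tau[Te,x]$. Summing over the terms of $g$, we put
\[
\cL_g=\sum\cL_h^{\,s}=\sum_{j\ge0}c_j(x)\beta^{2^j}.
\]
Thus $c_0$ is the sum of the forms $\gamma$ of the terms of scale $1$.

\subsection{The surface}

Let $\Sigma\subset V\times V$ be the surface $B_f=B_g=0$. Components are always taken over $\Omega$. We call $g$ \emph{exceptional} if the trivial planes are the only rational components of $\Sigma$. We call it \emph{weakly exceptional} if no nontrivial rational component dominates the first factor.

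\begin{lem}\label{LW}
If $13L+43\le3m$ and $F$ is APN, then $g$ is exceptional.
\end{lem}
\begin{proof}
A component has degree at most $\Delta=3\cdot2^{L+1}$, and $q\ge8\Delta^{13/3}$. By \cite[Theorem 7.1]{CM}, a rational absolutely irreducible affine surface of degree at most $\Delta$, where $q>6\Delta^2$, has at least $q^2-\Delta^2q^{3/2}-5\Delta^{13/3}q$ rational points. This exceeds $q^2/10>3\Delta q$. A nontrivial component has at most $3\Delta q$ rational points on the trivial planes.
\end{proof}

We shall classify the exceptional $g$ of every degree. We may replace $k$ by an extension whose degree is $1$ modulo both $6$ and the order of Frobenius on the components of $\Sigma$. So \emph{from now on $q$ is as large as we wish in terms of $\deg g$.}

A \emph{Frobenius element} of a function field $E/k$ is an $E$-automorphism of $\bar E$ that acts on $\Omega$ as the $q$-th power. An \emph{orbit} is an orbit of ${\rm Aut}(\bar E/E\Omega)$. It is \emph{stable} if Frobenius elements preserve it, or equivalently if one of them fixes a member of it. For the generic point $x$ of $V$, let $W$ be the finite $\F_2$-space of solutions $(\alpha,\beta)$ of \eqref{AS} and $\cL_g=0$. Its orbits correspond to the dominant components. Hence $g$ is weakly exceptional if and only if no Frobenius element fixes an element of $W$ with $\beta\neq0$.

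\subsection{Finding stable orbits}

\begin{lem}\label{big}
Let $Q$ be an additive polynomial over $k(\xi)$. Suppose that at some place of $\Omega(\xi)$ all coefficients are integral, one is a unit, and the leading one has a simple zero. Then the non-integral roots lie in one stable orbit.
\end{lem}
\begin{proof}
The last edge of the Newton polygon has height $1$, so these roots are conjugate. They form the complement of a proper subspace. Their orbit thus contains more than half of the nonzero roots, and only one orbit can do so.
\end{proof}

Choose a rational basis $e,e'$ of $V$, and put $d=e+\xi e'$ and $x=td$. After rescaling $\beta$ by $t$, the space $W$ is given by $\alpha^2+\alpha=N(d)\beta^2$ and
\[
P(t,\xi,\beta):=\sum t^{r+s}\cL_h(d;\beta)^s=0 .
\]
Let $Q\in k[t,\xi,\beta]$ be additive in $\beta$. We call $Q$ \emph{solvable} if, for some $t_0,\xi_0\in k^*$, the polynomial $Q(t_0,\xi_0,\beta)$ is nonzero and has a root in $k^*$. As $q$ is large, this holds whenever $Q$ has a stable orbit of nonzero roots. For weights $w=(w_t,w_\xi,w_\beta)\in\mathbb Q^3$, the \emph{initial form} $Q_w$ is the sum of the monomials of $Q$ of least weight.

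\begin{lem}\label{init}
\begin{enumerate}
\item If $Q_w$ is solvable, then $Q$ has a stable orbit of nonzero roots.
\item If $P_w$ is solvable with $w_\xi\ge0$ and $w_\beta>0$, then $g$ is not weakly exceptional.
\item If $g$ is weakly exceptional, so is the form of its first term.
\end{enumerate}
\end{lem}
\begin{proof}
1) Embed $k(t,\xi)$ in the Hahn series field $k((z^{\mathbb Q}))$, so that $t,\xi$ have leading terms $t_0z^{w_t}$, $\xi_0z^{w_\xi}$. The field $\Omega((z^{\mathbb Q}))$ is algebraically closed. Raising coefficients to the $q$-th power induces a Frobenius element $\varphi$. Let $U$ be the space of roots of $Q$ of valuation at least $w_\beta$. Taking the coefficient of $z^{w_\beta}$ maps $U$ equivariantly onto the roots of $Q_w(t_0,\xi_0,\beta)$. So $\varphi$ has the eigenvalue $1$ on a quotient of $U$, hence on $U$.

2) For the fixed root $\beta$, the element $N(d)\beta^2$ has positive valuation. The unique $\alpha$ of positive valuation with $\alpha^2+\alpha=N(d)\beta^2$ is then also fixed.

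3) Otherwise, since $q$ is large, the equations for this form $h$ have a rational solution $(\xi_0,\alpha_0,\beta_0)$ with $t=1$ and $\xi_0\beta_0\gamma(d)\ne0$. Use the embedding for $w=(1,0,0)$. The integral elements of $W$ reduce onto the solutions for $h$ at $\xi_0$. The kernel does not contain $(1,0)$, so $\varphi-1$ is bijective on it. Hence $(\alpha_0,\beta_0)$ lifts to a fixed element, a contradiction.
\end{proof}

\begin{lem}\label{c0}
If $g$ is exceptional, the curve $c_0=0$ has no rational component of multiplicity $1$ or $2$.
\end{lem}
\begin{proof}
Let $C$ be such a component. Suppose that some $c_j$ does not vanish on $C$. The first edge of the Newton polygon of $\cL_g/\beta$ at $C$ has odd length and descends by $1$ or $2$. Its roots have positive valuation and are conjugate over the completion. Lift them to $W$ by taking $\alpha$ of positive valuation. The lifts lie in one orbit, which is stable because the decomposition group of $C$ contains a Frobenius element.

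Suppose that all $c_j$ vanish on $C$. If $f\neq0$ on $C$, the irreducible conics \eqref{AS} over $C$ sweep out a nontrivial rational component. Otherwise $C=\Omega e$ with $f(e)=0$, and $\gamma(e)=0$ for each term. At a zero of $f$, the vector $Te$ is parallel to $e$, and $(u^\tau,v^\tau)$ is parallel to $(v^{\tau/2},u^{\tau/2})$. So $h(e)=0$ for each form of positive level, and $\Sigma$ contains the rational plane $C\times C$.
\end{proof}

\begin{lem}\label{col}
If three points $(s,r)$ whose coordinates are powers of $2$ lie on a line, then $s$, $r$ or $r/s$ is constant on it.
\end{lem}
\begin{proof}
Let $s_1<s_2<s_3$, with $r$ nonconstant. Then $(r_3-r_2)/(r_2-r_1)=(s_3-s_2)/(s_2-s_1)>1$, so $r$ is increasing. Comparing $2$-adic valuations gives $r_2/r_1=s_2/s_1$.
\end{proof}

\section{The classification}

In Subsections A--C, $g$ is exceptional. Plot each term at $(r+s,s)$, and call the lower convex hull of these points the \emph{polygon}. Each edge gives an initial form $\sum\gamma(d)^st^{r+s}\beta^s$ of $P$ with $w_\xi=0$, $w_\beta>0$. By Lemma \ref{init}, none of these is solvable.

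\subsection{The first term}

\begin{lem}\label{two}
If a non-horizontal edge has just two terms, their forms $\gamma,\gamma'$ have the same set of zeros.
\end{lem}
\begin{proof}
Otherwise $\gamma^s/\gamma'^{s'}$ has a zero or pole of order prime to $q-1$, by \eqref{gcd}. Let $n=\gcd(s'-s,q-1)$. The curve $z^n=\gamma(d)^s/\gamma'(d)^{s'}$ is absolutely irreducible, and its rational points make the initial form solvable with $t_0=1$.
\end{proof}

\begin{prop}\label{first}
The form $h$ of the first term is a scalar multiple of a form in Table \ref{tab}, and $b$ satisfies the condition given there.
\end{prop}
\begin{proof}
Suppose first that $\gamma$ has at least two zeros, one of them rational. Edges of negative slope have two terms, by Lemma \ref{col}. By Lemma \ref{two}, the lowest homogeneous part $\gamma'$ of $c_0$ has the same zeros as $\gamma$. By Lemma \ref{form}, it has a rational zero of order at most $2$. If its level is $0$, then $\gamma'$ has a simple rational factor. Otherwise $c_0$ is a square, and the lowest part of $\sqrt{c_0}$ has a simple rational factor. The unique component with this tangent at the origin is rational, contrary to Lemma \ref{c0}. So $h$ is pure, or $\gamma$ has no rational zero. Moreover $h$ is weakly exceptional, by Lemma \ref{init}.

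\emph{Case 1: $h$ is pure at $e$.} We apply Lemma \ref{init} to $h$, with $w_\xi=1$. An initial form with exactly two monomials, one in $\beta$ and one in $\beta^2$, is solvable. If $l=1$, the two coefficients have orders $4$ and at most $3$ at $e$, so such an initial form exists. For $l\ge2$ and $f(e)=0$, take $w_\beta=1$. For $l\ge3$ and $f(e)\ne0$, take $w_\beta=2$. This leaves $l=2$ and $f(e)\neq0$. By \eqref{tan}, a rational factor of $f$ of degree one would give a nontrivial dominant rational component. So $b$ is not a cube, and $h$ has type E.

\emph{Case 2: $\gamma$ has no rational zero and $l\ge2$.} Then $\ell_1,\ell_2$ are independent. Suppose that $H$ has a zero outside $fN=0$. As a linear system in $\ell_1,\ell_2$, the equations $h=H=0$ have determinant $f^{\tau/2}$, so $h\ne0$ there. Lemma \ref{big} gives a stable orbit of roots $\beta$. Such a root has a simple pole at a place of $\Omega(\xi,\beta)$ of ramification index $\tau/2\ge2$. At this place $N\beta^2=N_0\beta^2+(\text{regular})$ with $N_0\in\Omega^*$. Modulo elements $z^2+z$, this has the simple pole $\sqrt{N_0}\,\beta$. Hence \eqref{AS} is irreducible over $\Omega(\xi,\beta)$, and the orbit lifts to a stable orbit in $W$, which is impossible.

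So $H$ divides $fN$. It has degree $\tau/2+1\geq3$ and no rational zero. Thus $f$ is irreducible and $H$ is proportional to $f$ or $fN$. These are types C and D.

\emph{Case 3: $\gamma$ has no rational zero and $l\le1$.} If $l=0$, we have type B. If $l=1$ and $H$ is proportional to $N$, we have type A. Suppose that $H$ is another irreducible quadratic form. It is prime to $\Gamma$, since otherwise $T$ would permute its zeros, which would then be zeros of $[x,T^2x]=fN$.

The nonzero root is $\beta=\gamma/(fH)$. Its two lifts to $W$ are not conjugate, so $\alpha=U/(fH)$ for a polynomial $U$ over $\Omega$ with
\[
U(U+fH)=N\Gamma^4 .
\]
The two factors are coprime quintic forms. Each is therefore $u$ or $v$ times the fourth power of a linear form. So $fH$ has no terms $u^3v^2$, $u^2v^3$. This forces $H$ to be proportional to $N$, a contradiction.
\end{proof}

\subsection{Terms of the same or a higher level}

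\begin{lem}\label{same}
Let $l\ge1$ be the highest level in $g$. Suppose that $\Gamma$ has simple zeros for the term of level $l$ with least scale. Then all forms of level $l$ in $g$ are proportional modulo $kf$.
\end{lem}
\begin{proof}
For $w=(-1,0,\tau+1)$ we have $P_w=\sum_i(\gamma_i(d)t^{\tau+1}\beta)^{s_i}$, summed over the terms of level $l$. For $t=1$ and $\xi\in k$, the adjoint of this map on $k$ with respect to the absolute trace is $\mu\mapsto\sum_i\Gamma_i(d)^2\mu^{1/s_i}$. If $s^*=\max s_i$, it has a nonzero root exactly when $\sum_i\Gamma_i(d)\mu^{s^*/s_i}$ has one. The leading coefficient of the last polynomial is $\Gamma$. If some $\Gamma_i$ is not proportional to $\Gamma$, it is nonzero at a zero of $\Gamma$. Then Lemma \ref{big} shows that $P_w$ is solvable, a contradiction.
\end{proof}

\begin{prop}\label{high}
If the first term has type A, B, C or D, then no term has a higher level.
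\end{prop}
\begin{proof}
Let $l$ and $\gamma$ belong to the first term, and suppose that a higher level occurs. Terms of level $l$ lie on the ray of slope $1/(\tau+1)$. So all other terms on the first edge have higher level. By Lemma \ref{col}, the edge is horizontal or has two terms.

Suppose that it is not horizontal. Counting zeros with Lemmas \ref{form} and \ref{two}, we find that the two levels are $0$ and $2$. Then $r'/r=4s'/s$, so $\gcd(r'-r,s'-s,q-1)=1$. The initial form is solvable, a contradiction.

Thus the edge consists of the terms of scale $1$. Let $\gamma_j=\Gamma_j^2$ belong to the one of level $j\geq1$, let $\gamma_l=\gamma$, and let $l^*>l$ be the highest of these levels. Put
\[
Q(t)=c_0(td)/t^2=\sum_j\gamma_j(d)t^{2^j}.
\]
The components of $c_0=0$ given by the nonzero roots of $Q$ have multiplicity at most $2$. Indeed, $Q$ is separable in $t$ if $l=0$, and $\sqrt Q$ is separable if $l=1$. If $l\ge2$, the partial derivatives of $\sqrt{c_0}$ are additive polynomials. Their common zeros form a group in which $0$ is isolated, hence a finite group. By Lemma \ref{c0}, $Q$ has no stable orbit of nonzero roots. We deduce that $(l,l^*)=(0,2)$.

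Suppose that $\gamma_{l^*}$ has a rational zero, and consider the Newton polygon of $Q$ there. Since $\gamma$ is a unit, it has an edge rising from a point $(n_0,0)$. The points to the right are $(n,o)$ with $n$ a power of $2$ and $o\in\{2,n,n+2\}$. If the edge has two points, its initial form is solvable by \eqref{gcd}, contrary to Lemma \ref{init}. So it has further points $(n,o)$, $(n',o')$ with $n<n'$, and
\[
o/(n-n_0)=o'/(n'-n_0).
\]
Then $o<o'$ have the same $2$-adic valuation. Hence $o'=n'+2$, and the slope exceeds $1$. As $(n+2)/(n-n_0)$ is strictly decreasing in $n$, we get $o=2$. Thus $(n_0,n,n')=(1,2,4)$ and the slope is $2$. Convexity excludes any later point, so $(l,l^*)=(0,2)$.

Suppose that $\gamma_{l^*}$ has no rational zero and $(l,l^*)\ne(0,2)$. Then $\Gamma_{l^*}$ has a simple zero at which $\gamma\ne0$. If $l\ge1$, apply Lemma \ref{big} to $\sqrt Q$. If $l=0$, put $z^2=\gamma t$ and apply it to
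\begin{equation}\label{z}
\sqrt Q=z+\sum_{j\ge1}\Gamma_j\,\gamma^{-2^{j-1}}z^{2^j}.
\end{equation}
In both cases we get a stable orbit, a contradiction.

The remaining case $(l,l^*)=(0,2)$ is excluded in Part A of the Appendix.
\end{proof}

\subsection{The remaining terms}

Let the first form $h$ have type A, C or D. By Proposition \ref{high}, it has scale $1$ and all other terms have even scale. Let $S\subset\mathbb P^3$ be the smooth cubic surface $B_f=0$, and let $Z\subset S$ be the curve $B_h=0$. We shall see below that $Z$ is a reduced union of lines.

After blowing up the origin, $\Sigma$ is given locally on $S\times\mathbb A^1$ by
\begin{equation}\label{loc}
t^{-(\tau+1)}B_g(tp)=B_h(p)+\sum t^{r'+s'-\tau-1}B_{h'}(p)^{s'}=0,
\end{equation}
with the sum over the other terms. It meets $t=0$ in $Z$. So each line of $Z$ lies on exactly one component of $\Sigma$. We call two lines \emph{joined} if they lie on the same component. A plane through the origin that is a component carries only its own line. Since $g$ is exceptional, \emph{the lines of a nonempty Frobenius-stable set of nontrivial lines cannot all be joined.}

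\begin{lem}\label{join}
Let exactly three lines of $Z$ pass through $p$.
\begin{enumerate}
\item If $B_{h'}(p)\ne0$ for some form $h'$ in $g$, all three lines are joined.
\item Suppose that every $B_{h'}$ has order $1$ or at least $3$ at $p$ on $S$. Suppose that order $1$ occurs, only for one level $l'$, and that $3(\tau'+1)>\tau+1$. Then two of the lines are joined.
\end{enumerate}
\end{lem}
\begin{proof}
In suitable local coordinates on $S$, we have $B_h=yz(y+z)+\cdots$. The other summands of \eqref{loc} have zero derivative in $y,z$. So near $(p,0)$ the singular locus lies in the axis $\{p\}\times\mathbb A^1$. Two components through $(p,0)$ meet in a curve through it, so both contain the axis. In 1), the axis is not on the surface, and the claim follows.

In 2), let $s$ be the least scale of a term of order $1$. If $s=2$, the multiplicity along the axis is $2$, which excludes three components. Let $s\ge4$. Put $D=3(\tau'+1)-(\tau+1)>0$ and $c=s(\tau'+1)-(\tau+1)>0$, and substitute
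\[
t=\varepsilon^{3-s},\qquad(y,z)=\varepsilon^c(y_1,z_1).
\]
The first term has $\varepsilon$-order $sD$. A term of scale $s'$ has $\varepsilon$-order $s'D$ if its order at $p$ is $1$, and at least $s'sD$ otherwise. After division by $\varepsilon^{sD}$, the new surface meets $\varepsilon=0$ in the reduced curve
\[
C:\quad y_1z_1(y_1+z_1)=\ell(y_1,z_1)^s,
\]
where $\ell\neq0$ is linear. Each component of $C$ therefore determines one component of $\Sigma$.

Along the whole $t$-axis and the whole $\varepsilon$-axis, the equations are the same cubic plus terms of order at least $4$. So the surfaces have three smooth branches along these axes, with constant tangent planes. Hence the three branches of $C$ at the origin determine the components that carry the three lines.

If $\ell$ does not divide the cubic, the equation of $C$ is a monic cubic over $\Omega[\ell]$. A root would have degree $s/3$, so $C$ is irreducible. Otherwise we may assume $\ell=c'z_1$. Then two branches lie on $y_1^2+y_1z_1=c'^sz_1^{s-1}$, which is irreducible because $s-1\ge3$ is odd.
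\end{proof}

\begin{prop}\label{rest}
All forms in $g$ are proportional to the first one modulo $kf$.
\end{prop}
\begin{proof}
Type B follows from Proposition \ref{high}, and type E is treated in Part B of the Appendix. For the other types, Lemma \ref{same} leaves only terms of lower level.

\emph{Type A.} Here $Z$ is given by $uu'(u+u')=vv'(v+v')=0$. It consists of nine lines $(i,j)$, where $i=(u:u')$ and $j=(v:v')$ lie in $\mathbb P^1(\F_2)$. The trivial lines are those with $i=j$. Three lines with the same $i$, or the same $j$, are concurrent. At these six points $B_N=uv'+u'v$ has order $1$. If a term of level $0$ occurs, Lemma \ref{join} joins the two nontrivial lines at each point. So all six nontrivial lines are joined, which is impossible.

\emph{Types C and D.} The nonzero fixed vectors $e_1,e_2,e_3$ of $T$ represent the zeros of $f$, and Frobenius permutes them cyclically. They give $\mathbb P^3$ an $\F_2$-structure in which $T$ squares the coordinates. The words $\F_2$-line and $\F_4$-point refer to this structure.

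Put $\langle(x,y),(x',y')\rangle=[x,y']+[y,x']$. Then $S$ is the Hermitian surface $\langle p,Tp\rangle=0$. Its $27$ lines and $45$ $\F_4$-points form a generalized quadrangle, with three lines through each point and five points on each line \cite[Chapter 19]{Hir}. A line $\Lambda$ lies on $S$ if and only if $T\Lambda=\Lambda^\perp$. So $\langle p,T^3p\rangle$ vanishes on all $27$ lines, and $B_{fN}=\langle p,T^2p\rangle$ vanishes on the $15$ isotropic $\F_2$-lines. By degrees, $Z$ is the reduced union of these $15$ lines in type C, and of all $27$ in type D.

\emph{Step 1: in type D, no form $h'$ has level $1$.} Let $\omega\in\F_4\setminus\F_2$. Since $f$ is irreducible, $B_{h'}(e_i,\omega^{\pm1}e_i)=h'(e_i)\ne0$. For $i\neq j$, the line through $(e_i,\omega e_i)$ and $(e_j,\omega^2e_j)$ lies on $S$. By Lemma \ref{join}, the three lines $\Omega e_i\times\Omega e_i$ are joined, which is impossible.

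\emph{Step 2: any remaining form of lower level is proportional to $fN$.} Let $p=(e_1,e_2)$. Then $B_N(p)\neq0$. A form $h'$ of level $j\ge1$ is $[x,AT^jx]$ for a linear map $A$, and the differential of $B_{h'}$ at $p$ is $\langle\cdot,Ap\rangle$. The tangent plane of $S$ is $\langle\cdot,p\rangle=0$. So $B_{h'}$ has order at most $1$ at $p$ unless $A$ is scalar. If the claim fails, Lemma \ref{join} therefore joins two of the three lines through $p$.

These lines contain $(e_2,0)$, $(0,e_1)$ and $(e_3,e_3)$ respectively, so each meets a different trivial line. The group ${\rm GL}_2(\F_2)$ acts on the pairs $(x,y)$ and preserves $\Sigma$. Frobenius composed with a suitable element of order $3$ fixes $p$ and permutes the three lines cyclically. So all three are joined. By symmetry, the same holds at all six points $(e_i,e_j)$ with $i\ne j$. The nine lines through these points connect them as the graph $K_{3,3}$. Thus all nine are joined, which is impossible. This settles type C.

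\emph{Step 3: in type D, the form $fN$ does not occur.} Suppose that it does. The $15$ $\F_2$-lines now span components of $\Sigma$. Take one of the other $12$ lines. None of its five $\F_4$-points $p$ is an $\F_2$-point, so each lies on exactly one $\F_2$-line, namely the line through $p$ and $Tp$. Hence $B_{fN}$ has order $1$ at $p$, and Lemma \ref{join} joins the other two lines through $p$. The intersection graph of the $12$ lines is $5$-regular and has no triangles. Each of its connected components has at least $10$ vertices, so it is connected. All $12$ lines are joined, which is impossible.
\end{proof}

\subsection{Proof of the theorem and consequences}

\begin{proof}[Proof of Theorem \ref{main}]
For $h$ in Table \ref{tab}, the pair $(f,h)$ is APN. This is \cite[Theorem 3.3]{Z} for types A--D, and follows from \eqref{tan} for type E. This proves sufficiency.

Conversely, let $F$ be APN. By Lemma \ref{LW} and Propositions \ref{first} and \ref{rest}, $\Tr(G)=M(h)+M_1(f)+M_2$ with $h$ in the table and $M$ additive. This identity holds over the original field $k$, since all the forms are defined there. Choose a nontrivial rational solution $(x,y)$ of $B_f=0$. Then $B_h(x,y)\neq0$, and $B_h(tx,ty)=t^{\tau+1}B_h(x,y)$ runs through $k^*$ by \eqref{gcd}. So $M$ has no nonzero root in $k$.
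\end{proof}

\begin{cor}
Let $m,s$ be odd, $0<s<2m$, and $s\equiv\pm l\pmod m$ with $0\le l\le(3m-43)/13$. Then $a\Tr(bx^3)+a^q\Tr(cx^{2^s+1})$ is APN if and only if $(s,b,c)$ or $(2m-s,b,c^{2^{2m-s}})$ satisfies one of the conditions i), iii), v), vii) of \cite[Theorem 3.3]{Z}.
\end{cor}
\begin{proof}
A Frobenius power of $\Tr(cx^{2^s+1})$ is homogeneous of degree $2^l+1$ on $V$, and is not of type E. Apply Theorem \ref{main} with $L=l$.
\end{proof}

\begin{rmk}
Open Problem 1 of \cite{Z} asks whether pairs $(b,c)$ with a certain property $\mathbf P_{m-2}$ exist for infinitely many odd $m$. For such a pair, $b$ is a cube and $G=cx^{2^{m-2}+1}$ gives an APN function. By the corollary with $l=2$, there is no such pair for any odd $m\ge23$.
\end{rmk}

\begin{rmk}
The two families of \cite[Corollary 1]{Z} have type E, with $\lambda=b^{q/2}$ and $\lambda=1$. So they are Taniguchi functions for every odd $m$, as was found by computer for $m=5$ in \cite{Z}.
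\end{rmk}

\begin{rmk}\label{sharp}
Condition ii) of \cite[Theorem 3.3]{Z} gives an APN function with $G=cx^{2^s+1}$ and $s\equiv(m-1)/2\pmod m$. This $G$ has the form \eqref{G} with $L=(m-1)/2$. For $m\ge9$, its exponent occurs in none of the functions of Theorem \ref{main}. Thus the theorem does not extend to $L=(m-1)/2$.
\end{rmk}

\section{Conclusions}

For odd $m$ and $13L+43\le3m$, we have determined all APN functions \eqref{F} with $G$ as in \eqref{G}. In this range, adding terms to $G$ gives nothing beyond the functions of Zheng et al.\ and of Taniguchi. Two questions remain.

{\bf Open Problem 1.} For large $m$, does Theorem \ref{main} hold for all $L\le(1/2-\epsilon)m$?

{\bf Open Problem 2.} Find the corresponding list when $bx^3$ is replaced by $bx^{2^i+1}$, or when $m$ is even.

\section{Appendix}

\subsection{End of the proof of Proposition \ref{high}}

Let $(l,l^*)=(0,2)$. Then $f$ is irreducible over $k$, and we may scale $g$ so that $c_0=f+(\Gamma_1+\Gamma_2)^2$. By \eqref{z}, the cubic $\Gamma_2z^3+\Gamma_1fz+f^2$ has no stable orbit of roots. So it splits over $\Omega(\xi)$.

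If $\Gamma_2$ were nonzero at a zero of $f$, all three roots would vanish there, whereas their product has order $2$. Hence $\Gamma_2=cf$. The roots of $cz^3+\Gamma_1z+f$ are then linear forms dividing $f$, with sum zero. So they are $\lambda(u+v)$, $\lambda(\omega u+\omega^2v)$, $\lambda(\omega^2u+\omega v)$, where $c=\lambda^{-3}$, and $\Gamma_1=N/\lambda$. Let $\rho_1,\rho_2,\rho_3$ be these roots divided by $\lambda^3$. Then
\[
c_0=\lambda^6(\rho_1+\rho_2\rho_3)(\rho_2+\rho_1\rho_3)(\rho_3+\rho_1\rho_2).
\]
Call these three irreducible conics $C_1,C_2,C_3$. Near a general point of $C_i\times\{0\}$, the surface $\Sigma$ is $\beta(c_0+c_1\beta+\cdots)=0$, and the second factor is smooth. So exactly one nontrivial component $\Sigma_i$ contains $C_i\times\{0\}$. Frobenius permutes the $\Sigma_i$. We show that $\Sigma_2=\Sigma_3$. By symmetry all three then coincide and are rational, a contradiction.

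If a level above $2$ occurred, the next edge of the polygon would join the term of level $2$ and scale $1$ to a single term of higher level. This contradicts Lemmas \ref{two} and \ref{form}. So by Lemma \ref{same}, each form in $g$ has level at most $1$ or is proportional to $fN$. Note that $\cL_{fN}=f^2\beta+fN^2\beta^2+f^3\beta^4$.

Work in the domain $R=\Omega[\eta][[z]]$, and define $x$ by $\rho_1=1+z+\eta z^2$, $\rho_2=z^{-1}$. The three factors of $c_0$ become
\[
z^{-2}(1+O(z)),\qquad z(\eta+O(z)),\qquad z(\eta+1+O(z)).
\]
Every quadratic form, and also $f$, is $z^{-2}(\text{constant}+O(z))$. The constant is nonzero for $f$ and $N$. Hence $c_j=O(z^{-4\cdot2^j})$ for all $j$.

The terms of scale $1$ contribute $z^{-6}$ times a unit to $c_1$. Those of scale $2$ contribute $(\mu f+\Gamma')^4+\mu'f^2$, with $\Gamma'$ quadratic and $\mu,\mu'$ constant. This is a constant times $z^{-8}$, plus $O(z^{-4})$. So $c_1=z^{-n}U$ with $n\in\{6,8\}$ and $U$ a unit of $R$. For $\beta=z^n\theta$ we obtain
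\[
\cL_g/\beta=c_0+U\theta+z\theta^3J(\theta),\qquad J\in R[\theta].
\]
By Hensel's lemma this has a root $\theta\in R$, equal to $c_0$ times a unit. Put $\alpha=\sum_{i\ge0}(N\beta^2)^{2^i}$. We get a point of $\Sigma$ over the domain $R[1/z]$ with $\beta\ne0$, so it lies on a nontrivial component.

There are power series $\eta(z)$ that annihilate the second and the third factor of $c_0$, respectively. Substituting them gives $\alpha=\beta=0$, and generic points of $C_2$ and $C_3$. So this component is both $\Sigma_2$ and $\Sigma_3$. \qed

\subsection{Proof of Proposition \ref{rest} for type E}

Let the first form $h$ be pure at $e$ and of level $2$. Then $f(e)\ne0$. Take $w_\xi=1$ and $w_\beta=2$. By Lemma \ref{form}, the initial form of $\cL_{h'}(d;\beta)$ contains the following monomials, where $\tau$ refers to $h'$.
\begin{center}
\begin{tabular}{|l|l|c|}
\hline
Order of $\gamma$ at $e$&Monomials&Weight $\nu$\\\hline
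$0$&$\beta$&$2$\\
$2$&$\xi^2\beta$, possibly $\beta^2$&$4$\\
$\tau$, with $\tau\ge4$&$\xi^\tau\beta$&$\tau+2$\\
$\tau+2$, with $\tau=2$&$\beta^2$&$4$\\
$\tau+2$, with $\tau=4$&$\xi^6\beta,\ \xi^4\beta^2,\ \beta^4$&$8$\\
$\tau+2$, with $\tau\ge8$&$\xi^{\tau+2}\beta,\ \xi^\tau\beta^2$&$\tau+4$\\\hline
\end{tabular}
\end{center}
We have $\nu/(\tau+1)=8/5$ for multiples of $h$, and $\nu/(\tau+1)<8/5$ for all other forms. Suppose that another form occurs. Plot each term at $(s(\tau+1),s\nu)$. The first edge of the lower convex hull has slope $\kappa<8/5$. Let $\Phi=P_w$ with $w=(-\kappa,1,2)$. It involves the first term, at least one other term, and no further multiple of $h$. We show that $\Phi$ is solvable, contrary to Lemma \ref{init}. It suffices to find a solvable initial form of $\Phi$.

In each term of $\Phi$, write the monomial of least degree in $\beta$ as $t^{r+s}\xi^o\beta^s$. Here $r,s$ are powers of $2$; for the fourth row they are interchanged with respect to our earlier notation. One of the following holds:
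\[
o=0;\qquad o=2s,\ r\ge2s;\qquad o=r,\ r\ge4s;\qquad o=r+2s,\ r\ge4s.
\]
The linear function $\delta=r+2s-o$ takes the values $r+2s$, $r$, $2s$, $0$ respectively.

Consider the lower convex hull of the points $(r+s,s)$. Its first vertex has $\delta=0$. Take the last vertex with $\delta=0$. As $k$ is perfect, we may rescale all exponents by a power of $2$ so that this vertex has $(r,s)=(\tau,1)$. If it is the right end of the hull, then $\tau\ge8$. The part of $\Phi$ of highest degree in $t$ is then the solvable binomial of the last row.

Otherwise let $I$ be the edge that leaves this vertex to the right. Its other points have $\delta\ne0$. Each of the linear relations $o=0$, $o=2s$, $o=r$ holds for at most one of them, because it fails at the vertex. If $I$ has two points and is not horizontal, its binomial is solvable, since $\delta$ is prime to $q-1$ by \eqref{gcd}. By Lemma \ref{col}, three cases remain:
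\begin{itemize}
\item[(a)] $s=1$ on $I$;
\item[(b)] $I$ has at least three points, and $r=\tau$ on $I$;
\item[(c)] $I$ has at least three points, and $r=\tau s$ on $I$.
\end{itemize}
In (a), $\kappa=(o-\tau-2)/(r-\tau)$ for each other point of $I$. In (b) and (c), $\delta=\lambda(s-1)$ on $I$ for a constant $\lambda$. Then $\kappa=4-\lambda$ in (b), and $\kappa=(\tau+4-\lambda)/(\tau+1)$ in (c).

\emph{The case $\tau\ge8$.} The first term has a scale $s_0\le\tau/8$, and
\[
\kappa=\frac{\tau+4-8s_0}{\tau+1-5s_0},\qquad\text{so}\qquad\frac4{\tau+1}<\kappa<\frac43 .
\]
In (a), $\kappa>0$ forces $o=r$, so $0<1-\kappa\le2/\tau$. But here $s_0\ge1$, so $1-\kappa=3(s_0-1)/(\tau+1-5s_0)$ is $0$ or exceeds $3/\tau$.

In (b), $8/3<\lambda<4$. Some point has $o=2s$ or $o=r$, so $\lambda=\tau/(s-1)$ or $\lambda=2s/(s-1)$ with $s\geq2$ a power of $2$. Neither lies in this interval.

In (c), some point has $o=0$ or $o=2s$. So $\lambda>\tau$ and $\kappa<4/(\tau+1)$. All three cases are impossible.

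\emph{The case $\tau=4$, (b) or (c).} In (b), $o=r$ is impossible for $s>1$, and $o=2s$ forces $s=2$. In (c), the three relations give $\lambda=6s/(s-1)$, $4s/(s-1)$ and $2s/(s-1)$. Only the first two can agree, and then $s=2$ in the second. So in both cases $I$ has a point with $o=0$ and a point with $(s,o)=(2,4)$. Hence $\kappa=0$, and all monomials of $\Phi$ have weight $8$. By the table, each term other than the first has scale $2$ or $4$. Thus
\[
\Phi(t,1,\beta)=a_0t^5\beta+A_1(t)\beta^2+(a_2t^5+R(t)^2)\beta^4,\qquad a_0a_2R\ne0 .
\]
The leading coefficient has a nonzero root, which is simple because the derivative is $a_2t^4$. By Lemma \ref{big}, $\Phi$ is solvable.

\emph{The case $\tau=4$, (a).} The possible values of $\kappa$ are $-6/(r-4)$, $-4/(r-4)$ and $1-2/(r-4)$, with $r\geq8$. They are all distinct, so $I$ has two points. All terms off $I$ have scale at least $2$. Since $\delta$ is prime to $q-1$, the binomial of $I$ vanishes at some $(t_0,\xi_0)\in(k^*)^2$. Write $\Phi(t,\xi_0,\beta)=\sum_jA_j(t)\beta^{2^j}$. Then
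\[
A_0=a_0t^5+a_0't^{r+1},\qquad A_1=a_1t^5+a_1't^{r+1}+R_1^2,\qquad A_2=a_2t^5+R_2^2,
\]
with $a_0a_0'a_2\ne0$. At $t_0$, the order of $A_0$ is $4$, and the order of $A_2$ is at most $1$. The order of $A_1$ is not $3$, since its derivative is a fourth power. So the first edge of the Newton polygon at $t_0$ has just two points, belonging to $\beta$ and to one of $\beta^2,\beta^4$. Its initial form is solvable, because $3\nmid q-1$. By Lemma \ref{init}, $\Phi$ is solvable. \qed

\end{document}
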